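# A short proof of the classification of smooth Markov partitions for expanding toral endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and de Jong proved that an expanding toral endomorphism has a piecewise $C^1$ Markov partition if and only if some power of its matrix is diagonalizable with integer eigenvalues, and that every such partition is linear. We give a short, self-contained proof of both statements. One elementary inequality, applied twice, shows that the boundary has finitely many tangent hyperplanes and that they are rational. Their normals supply the eigenvectors.

## 1. Introduction

Let $A$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$, so that $\|A^{-n}\|\to0$. Let $f$ be the induced map of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $\rho:\mathbb R^d\to\mathbb T^d$ be the projection.

As in [HJ], a *Markov partition* is a finite cover $\mathcal M$ of $\mathbb T^d$ by nonempty sets with pairwise disjoint interiors, each the closure of its interior, such that:

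- **(G)** For every sequence $R_0,R_1,\ldots$ in $\mathcal M$, the set $\bigcap_{n\ge0}f^{-n}(\operatorname{int}R_n)$ has at most one point.
- **(M)** If $R,R'\in\mathcal M$ and $f(\operatorname{int}R)$ meets $\operatorname{int}R'$, then every point of $\operatorname{int}R'$ has exactly one preimage in $R$.

Its boundary is $\partial\mathcal M=\bigcup_{R\in\mathcal M}\partial R$. The complement of $\partial\mathcal M$ is the disjoint union of the nonempty open sets $\operatorname{int}R$.

A *hypersurface* is an embedded $C^1$ submanifold of dimension $d-1$, possibly with boundary. It need not be compact or connected. A hypersurface in $\mathbb T^d$ is *linear* if each of its components lies in the projection of an affine hyperplane. The partition is *smooth* if $\partial\mathcal M$ is a finite union of hypersurfaces, and *linear* if these can be taken linear.

**Theorem** (Hughes and de Jong [HJ, Theorems 1.2 and 1.3]). *The map $f$ has a smooth Markov partition if and only if $A^m$ is similar over $\mathbb Q$ to a diagonal integer matrix for some $m\ge1$. Moreover, every smooth Markov partition for $f$ is linear.*

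The condition is equivalent to $A^m$ being diagonalizable with integer eigenvalues, since the eigenspaces then have rational bases.

### Previous work

For hyperbolic toral automorphisms, Bowen [B] showed that Markov partitions in dimension three are never smooth, and Cawley [C] gave the classification in all dimensions.

For expanding endomorphisms, the only proof I know is that of [HJ]. It first transfers Markov partitions across powers and rational similarities, in order to put $A$ in block triangular form. A transversality lemma and the density of periodic points then reduce necessity to two cases. One case uses an adaptation to expanding maps of Mañé's theorem on orbits of rectifiable curves [M]. The other needs a separate density theorem for Jordan blocks. Linearity is deduced afterwards, using two more density arguments and a lemma on plane sections of nonlinear hypersurfaces.

A related rigidity theorem of Lawton [L] says that a real analytic set $S\subset\mathbb T^d$ with $S\subset f(S)$ is a finite union of translates of subtori. It does not apply to $C^1$ boundaries.

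### What is new

The new contribution is the proof of necessity and linearity. A single argument gives both, for all $A$ and all $d$. It needs no normal form, case distinction, periodic points or modification of the partition, and it does not use Mañé's theorem. Beyond calculus, linear algebra and elementary topology, its only input is the Weierstrass approximation theorem.

The proof also gives slightly more. Proposition 2 applies to every proper closed invariant set, whether or not it bounds a partition. Necessity and linearity hold even when $\partial\mathcal M$ is only a *countable* union of hypersurfaces.

The strategy of studying the boundary as an invariant set goes back to [B]. Averaging characters is Weyl's method [W]; for related work on equidistribution of dilated curves, see [BF] and [KSS]. The partition in Section 5 is in substance the one in [HJ], described and verified directly.

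**Notation.** Points of $\mathbb R^d$ are columns, and linear forms $k$ are rows. Norms are Euclidean, and $e(s)=e^{2\pi is}$. We use twice the following fact:

$(*)$ *A linear hyperplane contained in a finite union of linear hyperplanes equals one of them.*

It holds because a real vector space is not a finite union of proper subspaces.

## 2. An inequality for curves in a periodic set

**Lemma 1.** *Let $X\subsetneq\mathbb R^d$ be closed and $\mathbb Z^d$-periodic. There are a finite set $F$ of nonzero integer rows and a constant $C$ such that, for every $T>0$ and every $C^1$ curve $\gamma:[0,T]\to X$, some $k\in F$ satisfies*

$$
|k\gamma'(0)|\le C\Big(\frac1T+\max_{0\le t\le T}\big|k\big(\gamma'(t)-\gamma'(0)\big)\big|\Big).\tag{1}
$$

*Proof.* We may assume $X\ne\emptyset$. Choose $a>0$ so that the continuous periodic function $2-a\operatorname{dist}(x,X)$ has mean zero. Approximate it uniformly within $1/2$ by a trigonometric polynomial, and delete the constant term, whose modulus is at most $1/2$. This gives

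$$
P(x)=\sum_{k\in F}c_k\,e(kx),\qquad 0\notin F,\qquad \operatorname{Re}P\ge1\ \text{ on }X.
$$

Put $C=\sum_{k\in F}|c_k|$ and $I_k=\frac1T\int_0^Te(k\gamma(t))\,dt$. Averaging $P$ along $\gamma$ gives $|\sum_k c_kI_k|\ge1$, so $|I_k|\ge1/C$ for some $k\in F$. By the fundamental theorem of calculus,

$$
k\gamma'(0)\,I_k=\frac{e(k\gamma(T))-e(k\gamma(0))}{2\pi iT}-\frac1T\int_0^Tk\big(\gamma'(t)-\gamma'(0)\big)\,e(k\gamma(t))\,dt.
$$

Taking absolute values gives (1). ∎

## 3. Hypersurfaces in an invariant set

**Proposition 2.** *Let $X\subsetneq\mathbb R^d$ be closed and $\mathbb Z^d$-periodic, with $AX\subset X$. Let $\mathcal H$ be the set of all tangent spaces of all hypersurfaces contained in $X$, regarded as linear hyperplanes in $\mathbb R^d$. Then:*

1. *$\mathcal H$ is finite, and $A$ permutes it.*
2. *Every connected hypersurface in $X$ lies in a translate of a member of $\mathcal H$.*
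3. *Every member of $\mathcal H$ is the kernel of a nonzero integer row.*

*Proof.* Take $F$ and $C$ from Lemma 1.

*Part 1.* By compactness of the unit sphere, fix a sequence $n_j\to\infty$ such that, for every $k\in F$, the row $kA^{n_j}/|kA^{n_j}|$ converges to a unit row $u_k$.

Let $\gamma:[0,T]\to X$ be any $C^1$ curve. The curve $A^n\gamma$ also lies in $X$. Apply (1) to it and divide by $|kA^n|$. Since $1\le|k|\le|kA^n|\,\|A^{-n}\|$, we obtain

$$
\min_{k\in F}\frac{|kA^n\gamma'(0)|}{|kA^n|}\le C\Big(\frac{\|A^{-n}\|}{T}+\max_{0\le t\le T}|\gamma'(t)-\gamma'(0)|\Big).
$$

Let $n=n_j\to\infty$, and then let $T\to0$ by restricting $\gamma$. The right side tends to $0$, so $u_k\gamma'(0)=0$ for some $k\in F$.

If $v\in H\in\mathcal H$, then $v$ or $-v$ is the initial velocity of a $C^1$ curve in $X$. Thus $H\subset\bigcup_{k\in F}\ker u_k$, and by $(*)$, $H$ is one of the hyperplanes $\ker u_k$. Hence $\mathcal H$ is finite. The invertible map $A$ sends hypersurfaces in $X$ to hypersurfaces in $X$, so it maps $\mathcal H$ injectively into itself and therefore permutes it.

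*Part 2.* On a connected hypersurface in $X$, the tangent space varies continuously in the finite set $\mathcal H$. It is therefore a constant $H$. A linear form with kernel $H$ has zero derivative along the hypersurface, so it is constant there.

*Part 3.* Let $H\in\mathcal H$. By Part 2, $X$ contains a hypersurface lying in a translate of $H$. It therefore contains a disc $\{x+h:h\in H,\ |h|\le r\}$ with $r>0$.

Fix $v\in H$ and $T>0$. By Part 1 there are arbitrarily large $n$ with $A^nH=H$. Choose one for which $T|A^{-n}v|\le r$. Then the segment

$$
\gamma(t)=A^n(x+tA^{-n}v)=A^nx+tv,\qquad 0\le t\le T,
$$

lies in $X$. Its velocity is constant, so (1) gives $\min_{k\in F}|kv|\le C/T$. Letting $T\to\infty$ shows that $kv=0$ for some $k\in F$. Thus $H\subset\bigcup_{k\in F}\ker k$, and $(*)$ finishes the proof. ∎

## 4. Necessity and linearity

Let $\mathcal M$ be a Markov partition whose boundary is a finite or countable union of hypersurfaces $S_i$. Put $X=\rho^{-1}(\partial\mathcal M)$. This is a closed, periodic, proper subset of $\mathbb R^d$.

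**Step 1: $AX\subset X$.** This is standard, but we include a proof. It suffices to show that if $R,R'\in\mathcal M$, $x\in R$ and $f(x)\in\operatorname{int}R'$, then $x\in\operatorname{int}R$.

Since $x$ is a limit of points of $\operatorname{int}R$, condition (M) applies to $R$ and $R'$. Take a small open ball $U\subset\operatorname{int}R'$ about $f(x)$. Let $g_1,\ldots,g_N$ be the inverse branches of the covering $f$ on $U$, with $g_1(f(x))=x$. By (M), the finitely many relatively closed sets $g_i^{-1}(R)$ are disjoint and cover $U$. The first is nonempty and $U$ is connected, so the first is all of $U$. Hence $R$ contains the open neighbourhood $g_1(U)$ of $x$.

**Step 2: linearity.** Proposition 2 now applies to $X$. Each component of each $\rho^{-1}(S_i)$ lies in a translate of a member of $\mathcal H$. Hence every $S_i$ is linear.

**Step 3: the subspace $W=\bigcap_{H\in\mathcal H}H$ is zero.** (An empty intersection means $\mathbb R^d$.) A hypersurface has countably many components, and $A$ permutes $\mathcal H$. By Step 2, the set $\bigcup_{n\ge0}A^{-n}X$ is therefore covered by countably many translates of members of $\mathcal H$. These affine hyperplanes have measure zero, so some point $x$ lies on none of them. Each is invariant under translation by $W$, so $x+W$ misses them all.

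For every $n\ge0$, the connected set $f^n(\rho(x+W))$ thus misses $\partial\mathcal M$, and so lies in the interior of a single $R_n\in\mathcal M$. By (G), $\rho(x+W)$ is a single point. Hence $W=0$.

**Step 4: diagonalization.** By Step 3 and Part 3 of Proposition 2, there are linearly independent integer rows $k_1,\ldots,k_d$ whose kernels belong to $\mathcal H$. Choose $m\ge1$ so that $A^m$ induces the identity permutation of $\mathcal H$. Then $k_iA^m$ and $k_i$ have the same kernel, so

$$
k_iA^m=\lambda_ik_i\qquad(1\le i\le d)\tag{2}
$$

with $\lambda_i\in\mathbb Q$. A rational eigenvalue of an integer matrix is an integer. The matrix $Q$ with rows $k_i$ therefore conjugates $A^m$ to the diagonal integer matrix $QA^mQ^{-1}=\operatorname{diag}(\lambda_1,\ldots,\lambda_d)$. ∎

## 5. Sufficiency

Suppose that the rows $k_i$ of some $Q\in GL_d(\mathbb Q)$ satisfy (2) with $\lambda_i\in\mathbb Z$. After multiplying $Q$ by a suitable large integer, we may assume that $Q$ is integral and that $\delta=\operatorname{diam}(Q^{-1}[0,1]^d)$ satisfies

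$$
(1+\|A\|)\,\delta<1.\tag{3}
$$

Consider the periodic, locally finite union of hyperplanes

$$
X=\bigcup_{i=1}^d\ \bigcup_{j=0}^{m-1}\ \{x:k_iA^jx\in\mathbb Z\}.
$$

It satisfies $AX\subset X$. Indeed, if $k_iA^jx\in\mathbb Z$ with $j\ge1$, then $k_iA^{j-1}(Ax)\in\mathbb Z$. If $k_ix\in\mathbb Z$, then $k_iA^{m-1}(Ax)=\lambda_ik_ix\in\mathbb Z$.

Each component $V$ of $\mathbb R^d\setminus X$ is an open convex polytope inside a translate of $Q^{-1}[0,1]^d$. It has diameter at most $\delta<1$, so $\rho$ is injective near $\overline V$, and $\rho(\overline V)$ has interior $\rho(V)$. The group $\mathbb Z^d$ permutes the components with finitely many orbits. Hence the distinct sets $\rho(\overline V)$ form a finite cover $\mathcal M$ of $\mathbb T^d$ by sets with disjoint interiors, each the closure of its interior. Its boundary is $\rho(X)$, a finite union of translates of subtori of codimension one. It remains to check (M) and (G).

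**(M).** Let $V,V'$ be components such that $f(\rho(V))$ meets $\rho(V')$. After an integer translation of $V'$, the set $A^{-1}V'$ meets $V$. This set is connected, and it misses $X$ because $AX\subset X$. Thus $A^{-1}V'\subset V$, and every point of $\rho(V')$ has a preimage in $\rho(\overline V)$. The preimage is unique because $A\overline V$ has diameter less than $1$, by (3).

**(G).** Suppose that, for every $n\ge0$, the points $f^n(x)$ and $f^n(y)$ lie in a common member of $\mathcal M$. Write $f^n(x)-f^n(y)=\rho(z_n)$ with $|z_n|\le\delta$. The integer vector $z_{n+1}-Az_n$ has length less than $1$ by (3), so it vanishes. Hence $z_0=A^{-n}z_n\to0$, and $x=y$.

Thus $\mathcal M$ is a linear, and in particular smooth, Markov partition. This completes the proof of the Theorem. ∎
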